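\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Linear-Cost Summation and Long-Time Accuracy in the Semiclassical Baker's Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At time $T$ the semiclassical autocorrelation function of the $N$-state baker's map is a sum of $2^T$ terms. Kaplan and Heller contracted it to an estimated $NT^{3/2}/\epsilon$ operations for error $\epsilon$. We give a contraction with a proved error bound. It yields all times up to $T$ in $O(NT+N\log^2N)$ arithmetic operations whenever $T$ and $\log(1/\epsilon)$ are at most $N^\theta$, for fixed $\theta<1$. At the Heisenberg time it reaches error $e^{-N/\log N}$ in $O(N^2\log N/\log\log N)$ operations, in place of $N^{5/2}/\epsilon$. This is asymptotically faster than step-by-step quantum propagation by fast Fourier transform. We also prove that the semiclassical sum agrees with quantum mechanics on a subspace of codimension $O(T\log^2N)$. It is therefore accurate on a subspace of nearly full dimension until $T$ comes within a factor $\log^2N$ of the Heisenberg time.
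\end{abstract}

\maketitle

Numerical studies have long indicated that semiclassical wavepacket propagation in chaotic systems outlasts the log time \cite{oth,th}. Proofs are scarce. Faure obtained a trace formula for smooth hyperbolic maps that holds to any fixed multiple of the log time \cite{faure07}, and Schubert reached algebraic times for certain states on surfaces of constant negative curvature \cite{schubert}. Neither argument covers a map with cuts, where diffraction occurs at every step.

Even evaluating the approximation is difficult, because the number of orbits grows exponentially. Kaplan and Heller \cite{kh} passed this ``exponential wall'' for the baker's map by treating the orbit sum as a spin chain and discarding its long bonds. Assuming that phase errors add incoherently, they estimated a cost of $NT^{3/2}/\epsilon$ for $N$ states, $T$ steps and fractional error $\epsilon$. Their data also suggested that the approximation fails for some states much sooner than for others.

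Dittes, Doron, and Smilansky \cite{dds} had earlier generated the sum with a transfer operator, truncated in a Fourier basis. Both methods have since been developed \cite{scars,tanner,sv03,cva}, and the operator is now known to be the continuum limit of the spin-chain transfer matrix \cite{cva}. Kaplan \cite{kaplan98,kaplan04} introduced a third method, in which one sums orbits exactly for several steps, projects onto the quantum space, and iterates. In these works the truncation errors are assessed statistically or numerically. A proof has to allow for the fact that semiclassical evolution is not unitary, so that an early error can grow.

Here we obtain a lower cost together with such a proof. As in Ref.~\cite{kaplan98} we advance several steps at a time, but we work on a region larger than the classical phase space, where truncation has an exponentially small effect. Of order $\log N$ steps can then be taken for the price of a few Fourier transforms. The cost is given in statement (I) below, and a lower bound for transfer-matrix methods in (II). Statements (III) and (IV) compare the sum with quantum mechanics. Throughout, $N$ is any sufficiently large even integer. The positive constants $C,c$ may change from line to line, and do not depend on $N$, $T$ or the error tolerances.

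The classical map acts on the unit square by $(q,p)\mapsto(2q-b,(p+b)/2)$, where $b=\lfloor2q\rfloor$. A history of $k$ steps is a binary string $\beta=\beta_1\ldots\beta_k$, with which we associate the binary fractions
\[
q_\beta=0.\beta_1\ldots\beta_k,\qquad p_\beta=0.\beta_k\ldots\beta_1 .
\]
The quantum map \cite{bv,saraceno}, with $h=1/N$, is
\[
B=F_N^{-1}\begin{pmatrix}F_{N/2}&0\\0&F_{N/2}\end{pmatrix},\qquad
(F_N)_{mn}=N^{-1/2}e^{-2\pi i(m+1/2)(n+1/2)/N}.
\]

Semiclassically, each branch of the map acts on the whole line by the unitary operator
\[
U_bf(q)=2^{-1/2}e^{i\pi Nbq}f\big((q+b)/2\big),\qquad b=0,1 .
\]
The sum $S=U_0+U_1$, restricted to $[0,1]$, is the operator of Ref.~\cite{dds}. Write $U_\beta=U_{\beta_k}\cdots U_{\beta_1}$ and $\hat p=(2\pi iN)^{-1}d/dq$. Iteration gives
\begin{equation}\label{branch}
U_\beta f(q)=2^{-k/2}e^{ig_\beta+2\pi iNp_\beta q}f(q_\beta+2^{-k}q),\qquad
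\hat p\,U_\beta=U_\beta(p_\beta+2^{-k}\hat p),
\end{equation}
where $g_\beta=\pi N\sum_{i>j}2^{j-i}\beta_i\beta_j$ is the spin-spin interaction of Ref.~\cite{kh}. We take a circular Gaussian centered at any point $P=(q_c,p_c)$ of the square,
\[
\Psi(q)=(2N)^{1/4}e^{-\pi N(q-q_c)^2+2\pi iNp_cq}.
\]
Its semiclassical autocorrelator is the sum of its overlaps with the $2^T$ stretched pieces:
\begin{equation}\label{sum}
A_{SC}(T)=\sum_\beta\langle\Psi,U_\beta\Psi\rangle=\langle\Psi,S^T\Psi\rangle .
\end{equation}
We use plane waves $e_\nu(q)=e^{2\pi i\nu q}$, of frequency $\nu$ and momentum $\nu/N$, and the transform $\hat f(\nu)=\int e^{-2\pi i\nu q}f(q)\,dq$. In particular $|\hat\Psi(\nu)|=(2/N)^{1/4}e^{-\pi(\nu-Np_c)^2/N}$.

We first bound the amplification of errors. The argument uses the near orthogonality of different histories up to the log time, an idea from the theory of partially expanding maps \cite{tsujii,faure11}. Fix a bounded interval $I\supset[0,1]$. The values of $Sf$ on $I$ depend only on those of $f$ on $I$. Define
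\[
\|f\|_I^2=\int_I\big(|f|^2+|\hat pf|^2\big)\,dq,\qquad\text{so that}\qquad \sup_I|f|\le C\sqrt N\,\|f\|_I .
\]
Extend $f$ from $I$ to the line by reflection and a cutoff, and split it into parts $f_l$ with momenta in $[l,l+1)$, $l\in\mathbb Z$. Then $\sum_l(1+l^2)\|f_l\|_{L^2}^2\le C\|f\|_I^2$, and hence $\sum_l\|f_l\|_{L^2}\le C\|f\|_I$.

Choose a Schwartz function $w$ with frequencies in $[-1,1]$ and $|w|\ge1$ on $I$, and let $2^k\le N$. The frequencies of $wU_\beta f_l$ lie in $Np_\beta+2^{-k}N[l,l+1]+[-1,1]$. The numbers $Np_\beta$ are spaced by $2^{-k}N\ge1$, so no frequency belongs to more than four of these intervals. For any coefficients $|c_\beta|\le1$, it follows that
\[
\Big\|\sum_\beta c_\beta U_\beta f_l\Big\|_{L^2(I)}^2
\le4\sum_\beta\|wU_\beta f_l\|_{L^2}^2
=4\int\sum_{m=0}^{2^k-1}|w(2^ky-m)|^2|f_l(y)|^2dy\le C\|f_l\|_{L^2}^2 .
\]
Summing the square roots over $l$ gives $\|\sum_\beta c_\beta U_\beta f\|_{L^2(I)}\le C\|f\|_I$. This bounds $S^kf$, and also the first term of
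\[
\hat pS^kf=\sum_\beta p_\beta U_\beta f+2^{-k}S^k\hat pf .
\]
In the second term, $2^{-k}S^k$ is an average of unitary operators. Thus $\|S^kf\|_I\le C\|f\|_I$ for all $k\le\log_2N$. Iterating,
\begin{equation}\label{growth}
\|S^tf\|_I\le G\|f\|_I\quad(0\le t\le T),\qquad G=Ce^{CT/\log N}.
\end{equation}

We now describe the contraction. Its block structure resembles the semiquantum propagator of Saraceno and Voros \cite{sv94}, and its use of Gaussian smoothing follows the nonuniform fast Fourier transform (FFT) \cite{dr}. Take $I=[-2,3]$ and $I'=[-\frac72,\frac92)$. A state is stored as the $48N+1$ coefficients of a function of period 8,
\begin{equation}\label{store}
f=\sum_{\nu\in\mathbb Z/8,\ |\nu|\le3N}f_\nu e_\nu,\qquad |f|_1=\sum_\nu|f_\nu| .
\end{equation}
For a parameter $1\le\Lambda\le N/2$, introduce the window
\[
\chi(q)=\sqrt\Lambda\int_{-3}^4e^{-\pi\Lambda(q-y)^2}dy .
\]
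If $d$ is the distance from $q$ to $\{-3,4\}$, then
\begin{equation}\label{window}
|\chi-1_{[-3,4]}|\le e^{-\pi\Lambda d^2},\qquad
|\chi'|\le\sqrt\Lambda\,e^{-\pi\Lambda d^2},\qquad
|\hat\chi(\nu)|\le7e^{-\pi\nu^2/\Lambda}.
\end{equation}
Let $k\ge1$ satisfy $W=2^{-k}N\ge\Lambda$, and let $R$ be the power of two in $[8W,16W)$. For each string of length $k$ put $\varphi_\beta=\chi U_\beta f$. One pass of the method replaces $f$ by
\begin{equation}\label{pass}
\tilde S_kf=\sum_\beta\ \sum_{\substack{\nu\in\mathbb Z/8\\|\nu-Np_\beta|\le4W}}
\Bigg[\frac1{8R}\sum_{\substack{j\in\mathbb Z\\ j/R\in I'}}\varphi_\beta(j/R)\,e^{-2\pi i\nu j/R}\Bigg]e_\nu .
\end{equation}
Since $N+4W\le3N$, the result again has the form (\ref{store}).

A pass samples $f$ only at the points $q_\beta+j/(2^kR)$. These lie on a single grid, so one FFT of length $8\cdot2^kR<128N$ supplies all the samples. For each $\beta$, the brackets come from one FFT of length $8R$. The $O(N)$ resulting coefficients are then added into place. {\em A pass therefore takes $O(N\log N)$ operations, whatever the allowed value of $k$.} As in Ref.~\cite{kh}, we count arithmetic operations. The phases and window values are tabulated once, using $O(N)$ exponentials and error functions for each block length.

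To find the error of a pass, note that $U_\beta f$ consists of plane waves with frequencies within $3W$ of $Np_\beta$. By (\ref{window}),
\begin{equation}\label{tail}
|\hat\varphi_\beta(\nu)|\le7|f|_1\exp\big[-\pi(|\nu-Np_\beta|-3W)^2/\Lambda\big]
\qquad\text{for }|\nu-Np_\beta|\ge3W .
\end{equation}
We make four changes in (\ref{pass}), each of size at most $N^Ce^{-\pi\Lambda/4}|f|_1$ in the norm $\|\cdot\|_I$.

First, extend the sum over $j$ to all integers. The added points have $d\ge\frac12$, so (\ref{window}) applies. By Poisson summation the bracket is now $\frac18\sum_n\hat\varphi_\beta(\nu+nR)$. Second, drop the terms $n\ne0$. These are controlled by (\ref{tail}), because $|\nu+nR-Np_\beta|\ge(8|n|-4)W$ and $W\ge\Lambda$. Third, extend the sum over $\nu$ to all of $\mathbb Z/8$, again using (\ref{tail}). A second Poisson summation turns the result into $\sum_\beta\sum_n\varphi_\beta(q+8n)$. Fourth, for $q\in I$, drop the terms $n\ne0$ and replace $\chi$ by 1. Here (\ref{window}) applies with $d\ge1$, to the function and to its derivative. What remains is $S^kf$. We obtain
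\begin{equation}\label{local}
\|\tilde S_kf-S^kf\|_I\le N^Ce^{-\Lambda/2}|f|_1,\qquad |\tilde S_kf|_1\le N^C\|f\|_I .
\end{equation}
The second inequality holds because all the sample points lie in $q_\beta+2^{-k}I'\subset I$. It ensures that the values of $f$ outside $I$, which are not accurate, never reenter the calculation.

Start from $f^{(0)}=\frac18\sum_{|\nu|\le3N}\hat\Psi(\nu)e_\nu$. Poisson summation gives $\|f^{(0)}-\Psi\|_I\le N^Ce^{-N}$, and clearly $|f^{(0)}|_1\le N^C$ and $\|\Psi\|_I\le2$. Set $f^{(j+1)}=\tilde S_kf^{(j)}$. For $jk\le T$,
\[
f^{(j)}-S^{jk}\Psi=S^{jk}(f^{(0)}-\Psi)+\sum_{i<j}S^{(j-1-i)k}(\tilde S_k-S^k)f^{(i)} .
\]
Suppose that $\|f^{(i)}\|_I\le3G$ for $i<j$. Then $|f^{(i)}|_1\le N^CG$ for $i\le j$, and (\ref{growth}) and (\ref{local}) give
\begin{equation}\label{global}
\|f^{(j)}-S^{jk}\Psi\|_I\le TN^CG^2e^{-\Lambda/2}.
\end{equation}
If the right side is at most 1, then $\|f^{(j)}\|_I\le3G$ and the induction continues. At an intermediate time $t=jk+s$, $0\le s<k$, the same argument bounds $\tilde S_sf^{(j)}-S^t\Psi$, with $\tilde S_0=1$.

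The computed value of $A_{SC}(t)$ is $\langle\Psi,\tilde S_sf^{(j)}\rangle$. We must still check the part of this overlap outside $I$. For $q\notin I$ and $m=\lceil\log_2|q|\rceil$, the points $q_\beta+2^{-m}q$ lie in $I$. Applying (\ref{branch}) to the last $\min(m,t)$ steps gives
\begin{equation}\label{outside}
|S^t\Psi(q)|\le CG\sqrt{N|q|}\qquad(q\notin I).
\end{equation}
The computed function is bounded everywhere by $N^CG$. The Gaussian tail of $\Psi$ therefore limits the contribution from outside $I$ to $N^CGe^{-N}$. Together with (\ref{global}), this shows that the total error is at most $\epsilon$ once
\begin{equation}\label{Lambda}
\Lambda\ge C\log(NTG/\epsilon).
\end{equation}

For each $s<k$, the map $f\mapsto\langle\Psi,\tilde S_sf\rangle$ is a fixed row vector. It is found in $O(N\log N)$ operations, by applying the transposed pass to the numbers $\langle\Psi,e_\nu\rangle=\overline{\hat\Psi(\nu)}$. Each output then costs one inner product. The total cost is of order $(T/k)N\log N+NT+kN\log N$. With $G$ from (\ref{growth}) and $L$ as below, we satisfy (\ref{Lambda}) by taking $\Lambda=CL$, and we choose $k=\lfloor\log_2(N/\Lambda)\rfloor$. This proves our main result.

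\medskip
{\em (I) Let $0<\epsilon<1$, and suppose that $L=T/\log N+\log(N/\epsilon)$ is at most $cN$. Then all of $A_{SC}(1),\ldots,A_{SC}(T)$ can be computed, each with absolute error at most $\epsilon$, in}
\begin{equation}\label{cost}
O\left(NT\,\frac{\log N}{\log(N/L)}+N\log^2N\right)
\end{equation}
{\em arithmetic operations.}
\medskip

If $T$ and $\log(1/\epsilon)$ are at most $N^\theta$ for a fixed $\theta<1$, the cost is $O(NT+N\log^2N)$. Both the factor $T^{1/2}$ and the factor $1/\epsilon$ of Ref.~\cite{kh} have disappeared. At the Heisenberg time $T=N$, the error $e^{-N/\log N}$ costs $O(N^2\log N/\log\log N)$. For comparison, the truncated spin chain needs an estimated $N^{5/2}/\epsilon$ operations, and $N$ applications of $B$ by FFT need $N^2\log N$.

Rounding to $n$ bits adds at most $N^C2^{-n}|f|_1$ to the bounds (\ref{local}), so words of $O(\Lambda)$ bits suffice. At the Heisenberg time this is $O(N/\log N)$ bits. The large value comes entirely from the worst-case amplification (\ref{growth}), for which the estimate of Ref.~\cite{kh} makes no allowance. Any smaller valid bound $G$ can be used in (\ref{Lambda}). For example, if $G$ and $1/\epsilon$ are at most powers of $N$, the cost at the Heisenberg time is $O(N^2)$, with words of $O(\log N)$ bits.

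One may ask whether a better truncation of the spin chain could go below $NT$. Cut each string into an early and a late part, $\beta=\alpha\gamma$, and regard the terms $a_{\alpha\gamma}=\langle\Psi,U_\beta\Psi\rangle$ of (\ref{sum}) as a matrix. A transfer-matrix method that carries $D$ numbers across this bond replaces $a$ by a matrix of rank at most $D$. Let $\ell=\lceil2\log_2N\rceil$, and suppose that both parts have at least $2\ell$ digits. Since $g_\beta=g_\alpha+g_\gamma+2\pi Np_\alpha q_\gamma$, Eq.~(\ref{branch}) gives
\[
2^{T/2}e^{-ig_\alpha-ig_\gamma}a_{\alpha\gamma}
=\Psi(q_\beta)\,e^{2\pi iNp_\alpha q_\gamma}\,\overline{\hat\Psi(Np_\beta)}+O(N2^{-T}).
\]
Keep only the first $\ell$ digits of $q_\beta$, $p_\alpha$, $q_\gamma$ and $p_\beta$. This changes each entry by $O(1/N)$, whereas the root-mean-square entry is at least $cN^{-1/2}$. The four groups of digits are disjoint. The new matrix is therefore the tensor product of a rank-one matrix with the $2^\ell\times2^\ell$ matrix $\Phi_{mn}=e^{2\pi iNmn/4^\ell}$.

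The large sieve inequality \cite{mv} states that a matrix $(e^{2\pi inx_m})$, with $M$ consecutive integers $n$ and points $x_m$ separated by at least $\Delta$ modulo 1, has squared norm at most $M+1/\Delta$. Thus $\|\Phi\|^2\le2^\ell+4^\ell/N$, while the squared singular values of $\Phi$ add up to $4^\ell$. The best approximation of rank $D$ retains the largest $D$ of them, and so a fraction at most $D(N^{-1}+N^{-2})$ of the total. We conclude:

\medskip
{\em (II) At any bond at least $2\lceil2\log_2N\rceil$ sites from both ends, an approximation satisfying $\sum|a-\tilde a|^2\le\epsilon^2\sum|a|^2$ has rank at least $(1-\epsilon^2-o(1))N$.}
\medskip

Mean-square accuracy of the terms is the criterion used in Ref.~\cite{kh}. For $T\gg\log N$, any site-by-site contraction that meets it must write down at least of order $NT$ numbers. The bound concerns this class of methods, and not arbitrary algorithms.

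We turn now to the accuracy of the semiclassical sum itself. From here on, $\|\cdot\|$ and inner products refer to $L^2[0,1]$, and $\cH$ is the Hilbert space with norm $\|\cdot\|_{[0,1]}$. The waves $e_\mu$ with half-integer $\mu$ form an orthonormal basis of $L^2[0,1]$. Let $\Pi_J$ project onto those with $\mu\in J$. Write $\Pi_-,\Pi_0,\Pi_+$ for the intervals $[-N,0]$, $[0,N]$, $[N,2N]$, and put $\Pi_\infty=1-\Pi_--\Pi_0-\Pi_+$. These projections are bounded on $\cH$ uniformly in $N$, and split it as
\[
\cH=\cH_0\oplus\cH_-\oplus\cH_+\oplus\cH_\infty .
\]
We identify $\cH_0$ with the quantum Hilbert space through the position amplitudes $N^{-1/2}\psi((n+\frac12)/N)$. Then $B^t$ and $S^t$ act on the same states.

The main point is that diffraction occupies very few channels. Call an operator {\em thin} if its norm is at most $N^C$ and, for every $0<\delta<1$, it lies within $\delta$ of an operator of rank at most $C\log N\log(N/\delta)$. Sums of a fixed number of thin operators are thin. The property is unaffected when the norm is replaced by one equivalent to it within a factor $N^C$.

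We recognize thin operators by the expansion used in multipole methods \cite{gr}. Let $J=[a,a']\subset[-N,2N]$ have distinct integer endpoints. Suppose that $u(x)\in\cH$ is analytic, with norm at most $N^C$, on the rectangle
\begin{equation}\label{rect}
a-\tfrac14\le\operatorname{Re}x\le a'+\tfrac14,\qquad|\operatorname{Im}x|\le a'-a .
\end{equation}
Then an operator given on $N$ basis vectors by $e_\nu\mapsto c_\nu u(x_\nu)$, with $|c_\nu|\le C$ and $x_\nu\in J$, is thin. To see this, cover $J$ by $O(\log N)$ intervals that shrink geometrically toward its ends. Choose each half-length to be at most half the distance from the midpoint to the boundary of (\ref{rect}). By Cauchy's estimates, the Taylor polynomial of degree $n$ approximates $u$ on each interval within $N^C2^{-n}$. The coefficients of all these polynomials span $O(n\log N)$ dimensions, and $n=C\log(N/\delta)$ suffices.

We use this twice. First, for real $x\in J$,
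\[
(1-\Pi_J)e_x=\frac{1+e^{2\pi ix}}{2\pi i}\,u(x),\qquad u(x)=\sum_{\mu\notin J}\frac{e_\mu}{\mu-x}.
\]
Here $u(a)=\pi i(1-\Pi_J)e_a$ has bounded norm in $\cH$. On (\ref{rect}) we have $|\mu-x|\ge\frac14$, so the series $u'(x)=\sum e_\mu/(\mu-x)^2$ converges uniformly in $\cH$, with bounded norm. Hence $u$ is analytic there, with norm at most $CN$. Since $U_be_\nu=2^{-1/2}e^{i\pi\nu b}e_{(\nu+bN)/2}$, we find that for each of the three intervals $J'=[-N,0],[0,N],[N,2N]$,
\begin{equation}\label{leak}
(1-\Pi_J)U_b\Pi_{J'}\ \text{ is thin whenever }\ (J'+bN)/2\subset J .
\end{equation}

Second, take half-integers $\nu\in[0,N]$ and $\mu\in J_b=[bN/2,(b+1)N/2]$, and put $\xi=\nu-2\mu+bN$. A geometric sum and the corresponding integral give
\[
\langle e_\mu,Be_\nu\rangle=c_{b\nu}\frac{\pi/N}{\sin(\pi\xi/N)},\qquad
\langle e_\mu,U_be_\nu\rangle=\frac{c_{b\nu}}{\xi},\qquad
c_{b\nu}=\frac{ie^{i\pi\nu b}(1+e^{i\pi\nu})}{\sqrt2\,\pi}.
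\]
The poles at $\xi=0$ cancel in the difference. As $\nu$ ranges over the rectangle (\ref{rect}) around $[0,N]$, we have $|\operatorname{Re}\xi|\le N-\frac34$. The function $(\pi/N)/\sin(\pi\xi/N)-1/\xi$ is therefore analytic and bounded there, and $\Pi_{J_b}(B-U_b)\Pi_0$ is thin. Adding the two values of $b$ and using (\ref{leak}),
\begin{equation}\label{onestep}
(S-B)\Pi_0\ \text{ is thin}.
\end{equation}

To use (\ref{onestep}) at long times without losing the factor $G$, we must show that amplitude scattered out of $\cH_0$ does not build up. By (\ref{leak}), up to thin operators, $S$ acts on $\cH_-$ as $\Pi_-U_0+\Pi_0U_1$ and on $\cH_+$ as $\Pi_+U_1+\Pi_0U_0$. It is thus block triangular up to a thin operator, with diagonal blocks $B$, $\Pi_-U_0$, $\Pi_+U_1$ and $\Pi_\infty S$. Give $\cH_-$, $\cH_+$ and $\cH_\infty$ the respective Hilbert norms
\[
n_-(f)=\|\hat pf\|,\qquad n_+(f)=\|(\hat p-1)f\|,\qquad
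n_\infty(f)=\big(\|(\hat p-\tfrac12)f\|^2+|f(0)+f(1)|^2\big)^{1/2}.
\]
Each is equivalent to the norm of $\cH$ within a factor $N^C$. For $n_\pm$ this follows from the half-integer frequencies. For $n_\infty$, apply $\sup|v|\le\frac12|v(0)+v(1)|+\|v'\|$ to $v=e^{-i\pi Nq}f$.

On antiperiodic functions, for which $f(0)+f(1)=0$, integration by parts shows that $\hat p$ commutes with the projections. We also have $\|U_0f\|^2+\|U_1f\|^2=\|f\|^2$, so $\|U_0\pm U_1\|\le\sqrt2$. Finally, (\ref{branch}) gives
\[
\hat pU_0=\tfrac12U_0\hat p,\qquad(\hat p-1)U_1=\tfrac12U_1(\hat p-1),\qquad
(\hat p-\tfrac12)S=\tfrac12S(\hat p-\tfrac12)+\tfrac14(U_1-U_0).
\]
It follows that $n_-(\Pi_-U_0f)\le\frac12n_-(f)$ if $U_0f$ is antiperiodic, and $n_+(\Pi_+U_1f)\le\frac12n_+(f)$ if $U_1f$ is. An antiperiodic $f\in\cH_\infty$ has momenta outside $[-1,2]$, so $\|f\|\le\frac23n_\infty(f)$. If $Sf$ is antiperiodic as well, then
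\[
n_\infty(\Pi_\infty Sf)\le\Big(\frac{\sqrt2}2+\frac{\sqrt2}4\cdot\frac23\Big)n_\infty(f)=\kappa\,n_\infty(f),\qquad\kappa=\frac{2\sqrt2}3<1 .
\]

Each of these three diagonal blocks thus contracts on a closed subspace of codimension at most two. Replace it by zero on the orthogonal complement of that subspace, which is a thin change. We arrive at the decomposition
\begin{equation}\label{split}
S=K+V,\qquad V\ \text{thin},\qquad K=B\ \text{ on }\cH_0 .
\end{equation}
Here $K$ maps $\cH_\pm$ into $\cH_\pm\oplus\cH_0$. Its diagonal blocks other than $B$ have norm at most $\kappa$, and its off-diagonal blocks have norm at most $N^C$. For a large constant $\sigma$, define
\[
\tn f=\|\Pi_0f\|+N^\sigma\big[n_-(\Pi_-f)+n_+(\Pi_+f)\big]+N^{2\sigma}n_\infty(\Pi_\infty f).
\]
The loss of a fraction $1-\kappa$ in each diagonal block then outweighs the off-diagonal terms, and $\tn{Kf}\le\tn f$.

Given $\eta>0$, write $V=V_1+V_2$, where $\tn{V_2f}\le\eta\tn f$ and $V_1$ has rank at most $C\log N\log(N/\eta)$. Let
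\[
E=\{\psi\in\cH_0:\ V_1S^t\psi=0\ \text{ for }0\le t<T\}.
\]
Its codimension is at most $T$ times the rank of $V_1$. For $\psi\in E$ and $t\le T$, induction gives $S^t\psi=(K+V_2)^t\psi$, while $B^t\psi=K^t\psi$. Hence $\tn{S^t\psi-B^t\psi}\le[(1+\eta)^t-1]\,\|\psi\|$. Choosing $\eta=\delta N^{-C}$ proves the following.

\medskip
{\em (III) For $1\le T\le N$ and $0<\delta<1$, the quantum Hilbert space has a subspace $E$ of codimension at most $CT\log N\log(N/\delta)$ such that}
\[
\|S^t\psi-B^t\psi\|\le\delta\|\psi\|\qquad\text{\em for all }\psi\in E,\ 0\le t\le T .
\]

For $T=o(N/\log^2N)$, the full orbit sum is thus accurate to any fixed power of $1/N$ on a subspace of dimension $(1-o(1))N$.

To see what this means for wavepackets, let $\psi_P=\Pi_0\Psi$ be the quantum packet centered at $P$, and let $A(t)=\langle\psi_P,B^t\psi_P\rangle$. Completeness of the coherent states gives $\int|\langle\psi_P,f\rangle|^2dP\le\|f\|^2/N$ for $f\in\cH_0$, where the integral is over the square. By the singular value decomposition and the Cauchy--Schwarz inequality, any operator $Z$ on $\cH_0$ then satisfies
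\begin{equation}\label{average}
\int|\langle\psi_P,Z\psi_P\rangle|\,dP\le\|Z\|_{\rm tr}/N ,
\end{equation}
where $\|Z\|_{\rm tr}$ is the sum of the singular values. Take $\delta=1/N$ in (III), so that $E$ has codimension $r\le CT\log^2N$. Choosing $Z$ to be the projector onto $E^\perp$ shows that the mean squared distance of a packet from $E$ is at most $r/N$.

One can also leave the packet alone and restore unitarity once, at the final time. Let $\mathcal U_T$ be a unitary polar factor of the semiclassical $N\times N$ matrix $\Pi_0S^T\Pi_0$. Then $X=B^{-T}\Pi_0S^T\Pi_0$ has polar factor $Y=B^{-T}\mathcal U_T$. By (III), $X-1$ lies within $\delta$ of an operator of rank at most $r$. Hence $X-1$ and $X^\dagger-1$ both have norm at most $\delta$ on a common subspace of codimension at most $2r$. The identity
\[
(1+|X|)(1-Y^\dagger)=Y^\dagger(X-1)-(X^\dagger-1)
\]
bounds $1-Y^\dagger$ by $2\delta$ on that subspace, and it is bounded by 2 everywhere. Therefore $Z=(\mathcal U_T-B^T)^\dagger(\mathcal U_T-B^T)$ has trace at most $4\delta^2N+8r$.

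Finally, suppose that neither the packet nor the sum is modified. Let $P$ lie in a fixed compact subset $\Omega$ of the open square, on which the constants may now depend. Poisson summation and the Gaussian decay of $\Psi$ and $\hat\Psi$ give $\|\Psi-\psi_P\|_{[0,1]}\le e^{-cN}$. By (\ref{growth}) and (\ref{outside}), $A_{SC}(t)=\langle\psi_P,S^t\psi_P\rangle+O(Ge^{-cN})$. On $\cH_0$ we have
\[
S^t-B^t=\sum_{s<t}S^{t-1-s}(S-B)\Pi_0B^s .
\]
The operator $(S-B)\Pi_0$ has bounded norm and rank at most $N$, so (\ref{onestep}) bounds its trace norm by $C\log^2N$. Thus $\|\Pi_0(S^t-B^t)\Pi_0\|_{\rm tr}\le CtG\log^2N$. Inserting these two trace bounds in (\ref{average}), and summing the second over $t$, we obtain:

\medskip
{\em (IV) For $1\le T\le N$,}
\begin{align}
\int\|\mathcal U_T\psi_P-B^T\psi_P\|^2\,dP&\le\frac{CT\log^2N}{N},\label{polar}\\
\int_\Omega\max_{t\le T}|A_{SC}(t)-A(t)|\,dP&\le\frac{CT^2\log^2N}{N}\,e^{CT/\log N}.\label{raw}
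\end{align}

By (\ref{polar}), a propagator built only from the orbit sum evolves most packets correctly for $T=o(N/\log^2N)$. By (\ref{raw}), the unmodified autocorrelator has mean error at most $N^{-1+o(1)}$ for $T=o(\log^2N)$. This range exceeds every fixed multiple of the log time, and the error is far below the size $N^{-1/2}$ of a random overlap.

The decomposition (\ref{split}) also limits the growing modes in the energy domain. The determinant $\det[1-z(1-zK)^{-1}V]$ is analytic for $|z|<1$ and equals 1 at the origin. Its zeros are the reciprocals of the eigenvalues of $S$ on $\cH$ that lie outside the unit circle. For $T\le N$ and $|z|\le(1+1/(2T))^{-1}$, the operator $(1-zK)^{-1}$ has norm at most $N^C$. Since $V$ is thin, the logarithm of the modulus of the determinant is then at most $\sum_j\log(1+N^Ce^{-cj/\log N})\le C\log^3N$. By Jensen's formula, {\em at most $CT\log^3N$ eigenvalues have modulus greater than $1+1/T$.}

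All of the arguments allow an arbitrary relative phase between the two branches, with the same phase inserted between the blocks of $B$. We have not treated unequal strips or nonlinear maps. There the histories no longer share a uniform grid, and both (\ref{growth}) and the pass (\ref{pass}) would have to be reconsidered.

These results bear on the difference between the conclusions of Refs.~\cite{dds} and \cite{kh}. Dittes, Doron, and Smilansky found numerically that the semiclassical trace departs from the quantum one at a time near $\sqrt N$. Kaplan and Heller argued that the trace conceals a nonuniform breakdown. Statement (III) shows that at $T=\sqrt N$ any failure can be removed by imposing $O(\sqrt N\log^2N)$ linear conditions on the $N$ initial amplitudes. A small component outside $E$ may nevertheless grow until it dominates. Whether a typical unmodified packet is propagated accurately for an algebraic time is therefore not settled by our bounds.

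The contraction (I) makes that question accessible to computation with a guaranteed error. We report no numerical tests, and we have not optimized the constants. Measured in arithmetic operations, however, the complete orbit sum is asymptotically cheaper than FFT propagation of the quantum map, for all times from $\log^2N$ to the Heisenberg time.

\end{document}
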